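\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ccon}{\overset{C^0}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Sharp $C^0$-rigidity of Poisson maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the $C^0$-rigidity of Poisson diffeomorphisms to maps between arbitrary Poisson manifolds, assuming only that the fibers of the limit have compact components. The Poisson structures may vary along the sequence. We also find the optimal rate: a $C^r$-bounded map within distance $\eps$ of a Poisson map preserves brackets up to an error of order $\eps^{1-1/r}$. The proofs rest on an energy-capacity inequality that is uniform up to the singular leaves.
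\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec:intro}

By the Eliashberg-Gromov theorem, a diffeomorphism that can be approximated by symplectomorphisms in the $C^0$ (compact-open) topology is itself symplectic. D.~Joksimovi\'c \cite{Jok} proved the same for the Poisson diffeomorphisms of any Poisson manifold. His theorem is qualitative, and it concerns invertible maps and one fixed structure. In this article we remove these three restrictions.

Manifolds have no boundary, and Poisson structures are smooth. We describe a Poisson structure by its bivector field $\Pi$, so that $\{f,g\}_\Pi=\Pi(df,dg)$. This expression makes sense at any point where $f$ and $g$ are differentiable. We write $X_f=\{f,\cdot\}$ for the Hamiltonian vector field of $f$, and $\varphi_f^t$ for its flow.

\begin{definition*}
A smooth map $\psi:(M,\Pi)\to(N,\sigma)$ between Poisson manifolds is a \emph{Poisson map} if $\{f\circ\psi,g\circ\psi\}_\Pi=\{f,g\}_\sigma\circ\psi$ for all $f,g\in C^\infty(N)$.
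\end{definition*}

Besides Poisson diffeomorphisms, this class contains equivariant moment maps, symplectic realizations and inclusions of Poisson submanifolds. Here is our first result.

\begin{theorem}[$C^0$-rigidity of Poisson maps] \label{thm:rigidity}
Let $(M,\Pi)$ and $(N,\sigma)$ be Poisson manifolds. Let $\Pi_k\ccon\Pi$ be Poisson structures on $M$ that are bounded in $C^2$ on each compact set. Let $\psi_k:M\to N$ be smooth maps such that $\psi_k\ccon\psi$ and
\begin{equation} \label{eq:asymptotic}
\{f\circ\psi_k,g\circ\psi_k\}_{\Pi_k}\ccon\{f,g\}_\sigma\circ\psi,\qquad\forall f,g\in C^\infty(N).
\end{equation}
Let $x\in M$ be a point whose connected component in the fiber $\psi^{-1}(\psi(x))$ is compact. Then
$$\{f\circ\psi,g\circ\psi\}_\Pi(x)=\{f,g\}_\sigma(\psi(x))$$
for all $f,g\in C^\infty(N)$ such that $f\circ\psi$ and $g\circ\psi$ are differentiable at $x$.

In particular, if $\psi$ is smooth, and is proper or has discrete fibers, then it is a Poisson map.
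\end{theorem}

Condition \eqref{eq:asymptotic} holds whenever the maps $\psi_k:(M,\Pi_k)\to(N,\sigma_k)$ are Poisson and $\sigma_k\ccon\sigma$. The main theorem of \cite{Jok} is the case in which $M=N$, all the structures coincide, and $\psi_k$ and $\psi$ are diffeomorphisms. We assume nothing about ranks. For instance, the $\Pi_k$ may be symplectic and degenerate in the limit. The hypothesis on the fiber cannot be dropped, see Remark \ref{rmk:fibers}.

To state the quantitative result, fix a Riemannian metric on $M$, and embed $N$ as a closed subset of $\R^d$, with coordinates $y_1,\dots,y_d$. We regard $\sigma$ as the matrix with entries $\{y_i,y_j\}_\sigma$.

\begin{definition*}
The \emph{defect} of a smooth map $\psi:M\to N$ is the matrix-valued function $E(\psi)$ on $M$ given by
$$E(\psi)_{ij}:=\{y_i\circ\psi,y_j\circ\psi\}_\Pi-\{y_i,y_j\}_\sigma\circ\psi.$$
\end{definition*}

The defect vanishes exactly when $\psi$ is Poisson. We measure matrices in the operator norm and write $\|\cdot\|_K$ for the supremum norm over a set $K$. The distance to the empty set is $+\infty$.

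\begin{theorem}[The sharp rate] \label{thm:rate}
Let $(M,\Pi)$ and $(N,\sigma)$ be Poisson manifolds, and let $A,K\subseteq M$ be compact sets with $A\subseteq\Int K$. Let $r\geq2$ be an integer, $\Lambda\geq1$ and $\lambda>1$. There is a constant $C$ with the following property. If a smooth map $\psi:M\to N$ satisfies
\begin{equation} \label{eq:psi}
\|\psi\|_{C^r(K)}\leq\Lambda,\qquad\dist\big(\psi(A),\psi(\partial K)\big)\geq1/\Lambda,
\end{equation}
then every smooth map $\wt\psi:M\to N$ satisfies
\begin{equation} \label{eq:rate}
\|E(\psi)\|_A\leq\lambda\,\|E(\wt\psi)\|_K+C\,\|\psi-\wt\psi\|_K^{1-1/r}.
\end{equation}
If $M$ is closed, $A=K=M$ and $r\leq3$, then the same holds with $\lambda=1$.
\end{theorem}

The constant $C$ does not involve the derivatives of $\wt\psi$. On a closed manifold we can take $A=K=M$, and the second condition in \eqref{eq:psi} is vacuous. We then get
$$\|E(\psi)\|_M\leq C\,\dist_{C^0}\big(\psi,\{\text{Poisson maps } M\to N\}\big)^{1-1/r}$$
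for all $\psi$ with $\|\psi\|_{C^r}\leq\Lambda$. On any $M$, a diffeomorphism satisfies \eqref{eq:psi} for some $\Lambda$, so Theorem \ref{thm:rate} also contains the theorem of \cite{Jok}. The exponent is optimal for every non-zero Poisson structure, see Remark \ref{rmk:exponent}. We know of no earlier statement of this rate, even for symplectomorphisms.

\medskip

Let us compare these results with earlier work. R.~Cardona and F.~Gironella \cite{CG} answered the questions raised in \cite{Jok} about Poisson homeomorphisms, the homeomorphisms that are $C^0$ limits of Poisson diffeomorphisms. They proved in particular that such maps send leaves to leaves by local symplectic homeomorphisms, and that smooth images of coisotropic submanifolds are coisotropic. These results are again qualitative, and concern invertible maps and a fixed structure. For equidimensional symplectic embeddings, rigidity at a single point of differentiability is classical \cite[Section 2.2]{HZ}, and S.~M\"uller \cite{Mul} treated limits of almost symplectic embeddings.

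For non-invertible maps, the results we know of have a linear target. The case $(N,\sigma)=(\R^2,0)$ is the $C^0$-rigidity of the Poisson bracket, due to F.~Cardin and C.~Viterbo \cite{CV}, F.~Zapolsky \cite{Zap}, and M.~Entov and L.~Polterovich \cite{EP}. In this case L.~Buhovsky \cite{Buh} found the rate $\eps^{2/3}$ for a fixed pair of functions, with explicit constants and with better rates at degenerate maxima. The last assertion of Theorem \ref{thm:rate} extends his $2/3$ law to all targets. When $M$ is closed, $\Pi_k=\Pi$, $\psi$ is smooth and $N$ is the dual of a Lie algebra, Theorem \ref{thm:rigidity} amounts to the finite-dimensional case of V.~Humili\`ere's theorem on pseudo-representations \cite{Hum}.

The papers \cite{Buh,Hum,Jok} reach Poisson manifolds by restricting to one symplectic leaf. This does not suffice here, because we need constants that are independent of the leaf and of $k$. Leaves can degenerate: those of $\R^2\times\mathfrak{so}(3)^*$ have arbitrarily small spheres as factors. Our new ingredient says that in every ball \emph{some} leaf is large.

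Write $B^n(\rho)\subseteq\R^n$ for the open ball of radius $\rho$ about $0$, and give $\R^{2m}$ the structure $\sum\partial_{p_i}\wedge\partial_{q_i}$.

\begin{definition*}
A \emph{Darboux ball} of radius $R$ in $(M,\Pi)$ is an injective Poisson immersion $\iota:B^{2m}(R)\to M$, where $m\geq0$.
\end{definition*}

The image of $d\iota$ equals that of $\Pi^\sharp$, so $\iota$ is a symplectomorphism onto an open subset of a leaf. For $m=0$ a Darboux ball is a zero of $\Pi$, and it has every radius.

\begin{theorem}[Uniform Darboux balls] \label{thm:balls}
For every $n$ there is a constant $C_n$ with the following property. Let $\rho,\Lambda>0$, and let $\Pi$ be a Poisson structure on $B^n(\rho)$ with $|\Pi|\leq\Lambda$ and $\rho^2|D^2\Pi|\leq\Lambda$. Then there is a Darboux ball $\iota:B^{2m}(R)\to B^n(\rho)$ with
$$R=\frac{\rho}{C_n\sqrt\Lambda},\qquad|D\iota|\leq C_n\sqrt\Lambda,\qquad|D^2\iota|\leq\frac{C_n\Lambda}{\rho}.$$
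\end{theorem}

Theorem \ref{thm:balls} gives a uniform energy-capacity inequality for the Hofer norm, whose definition is recalled in Section \ref{sec:rigidity}. The non-degeneracy of this norm on Poisson manifolds was proved by Joksimovi\'c and I.~M\u{a}rcu\c{t} \cite{JM}.

\begin{corollary} \label{cor:energy}
Let $(M,\Pi)$ be a closed Poisson manifold with a Riemannian metric. There is $c>0$ such that every Hamiltonian diffeomorphism that displaces a metric ball of radius $\rho$ has Hofer norm at least $c\rho^2$.
\end{corollary}

To prove Theorem \ref{thm:balls} we move to a point and a scale at which $\Pi$ is comparable to its $C^2$ norm, split off a symplectic plane as in A.~Weinstein's splitting theorem \cite{Wei}, and use induction on the dimension. This scheme is modeled on the proof of the Fefferman-Phong inequality \cite{FP}. Theorems \ref{thm:rigidity} and \ref{thm:rate} then follow by comparing two Hamiltonian flows on a thin slab inside the Darboux ball. The idea of that comparison is Buhovsky's \cite{Buh}. The only hard symplectic input is the energy-capacity inequality of F.~Lalonde and D.~McDuff \cite{LM}.

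\subsection{Optimality and some open questions}

\begin{remark}[Non-compact fibers] \label{rmk:fibers}
The following is a variant of an example of Polterovich, see \cite{Hum}. The maps
$$\psi_k:\R^2\to\R^2,\qquad\psi_k(p,q)=\sqrt{2e^p/k}\,\big(\cos(kqe^{-p}),\sin(kqe^{-p})\big)$$
have Jacobian $1$, so they are Poisson. They converge to a constant map, which is not Poisson. Hence neither the hypothesis on the fiber in Theorem \ref{thm:rigidity} nor the second condition in \eqref{eq:psi} can be omitted.
\end{remark}

\begin{remark}[The exponent and the factor $\lambda$] \label{rmk:exponent}
Let $(N,\sigma)=(M,\Pi)$, and let $x\in A$ be a point with $\Pi(x)\neq0$. Take $w\in C_c^\infty(\R^n,\R^n)$ with $w(z)=z$ near $0$. In a chart centered at $x$ put $\psi_t(z)=z+t^rw(z/t)$, and extend by the identity. For small $t>0$ these are diffeomorphisms satisfying \eqref{eq:psi} with a fixed $\Lambda$, and
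$$\|\psi_t-\id\|_K=O(t^r),\qquad E(\psi_t)(x)=\big((1+t^{r-1})^2-1\big)\,\sigma(x).$$
So the function $\eps^{1-1/r}$ in \eqref{eq:rate} cannot be replaced by any function that is $o(\eps^{1-1/r})$.

For $r\geq4$ one cannot take $\lambda=1$ in general. Indeed, let $M$ be closed and symplectic, and suppose that $|\{f,g\}|$ attains its maximum only at non-degenerate critical points. By \cite[Section 1.1]{Buh}, perturbations of $f,g$ of size $\eps$ can lower this maximum by a positive multiple of $\eps^{2/3}$.
\end{remark}

Our proofs never use the Jacobi identity for $\sigma$. On the source, the Jacobi identity and the $C^2$ bound are both used in Theorem \ref{thm:balls}.

\begin{question}
Does Theorem \ref{thm:rigidity} hold without the $C^2$ bound on $\Pi_k$?
\end{question}

The exponent $1-1/r$ is the one obtained by interpolating between norms of orders $-1$ and $r-1$. This suggests an endpoint estimate.

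\begin{question}
Let $M$ be closed and $\|\psi\|_{C^1}\leq\Lambda$. Is the $W^{-1,\infty}$ norm of $E(\psi)$ bounded by a constant times the $C^0$ distance from $\psi$ to the set of Poisson maps?
\end{question}

\section{Proof of Theorem \ref{thm:balls}} \label{sec:balls}

We begin with a standard point-picking argument, which will be used again in Section \ref{sec:rate}.

\begin{lemma} \label{lem:pick}
Let $n,k\geq1$. Let $h$ be a smooth matrix-valued function on $B^n(1)$ with $|h|\leq1$, $|D^kh|\leq1$ and $h(0)\neq0$. Then there is $x_0\in B^n(1/4)$ with $|h(x_0)|\geq|h(0)|$ such that, for $s:=|h(x_0)|^{1/k}\in(0,1]$, the function
$$\hat h(z):=s^{-k}h(x_0+sz/2),\qquad z\in B^n(1),$$
has $C^k$ norm bounded by a constant depending only on $n$ and $k$.
\end{lemma}

\begin{proof}
The function $|h(x)|^{1/k}-4|x|$ is positive at $0$ and non-positive for $|x|\geq1/4$. So it attains its maximum at some $x_0\in B^n(1/4)$, and $|h(x_0)|\geq|h(0)|$. If $|x-x_0|<s/2$, then $x\in B^n(1)$ and
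$$|h(x)|^{1/k}\leq s+4|x-x_0|\leq3s.$$
Hence $|\hat h|\leq3^k$. Also $|D^k\hat h|\leq1$. Therefore the Taylor polynomial of $\hat h$ of degree $k-1$ at $0$ is bounded by $3^k+1$ on $B^n(1)$. This bounds its coefficients, and Taylor's formula then bounds the intermediate derivatives of $\hat h$.
\end{proof}

The next lemma is one step of Weinstein's splitting \cite{Wei}. What matters for the induction is that it loses no derivatives.

\begin{lemma} \label{lem:split}
For $n\geq2$ and $\Lambda\geq1$ there are $\ell\in(0,1)$ and $C\geq1$ with the following property. Let $\Pi$ be a Poisson structure on $B^n(1)$ with $\|\Pi\|_{C^2}\leq\Lambda$ and $\{x_1,x_2\}(0)=1$. Then there are a Poisson structure $\Pi'$ on $B^{n-2}(\ell)$ and an open Poisson embedding
$$\Phi:\big((-\ell,\ell)^2\times B^{n-2}(\ell),\ \partial_p\wedge\partial_q+\Pi'\big)\to\big(B^n(1),\Pi\big)$$
with $\|\Pi'\|_{C^2}\leq C$ and $\|\Phi\|_{C^2}\leq C$.
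\end{lemma}

\begin{proof}
On $U:=B^n(1/(2\Lambda))$ we have $\Pi_{12}=\{x_1,x_2\}\geq1/2$. Define vector fields on $U$ by
$$X:=X_{x_1},\qquad Y:=-X_{x_2}/\Pi_{12}.$$
Their $C^2$ norms are bounded in terms of $n$ and $\Lambda$, and
$$Xx_1=0,\qquad Xx_2=\Pi_{12},\qquad Yx_1=1,\qquad Yx_2=0.$$
Denote their flows by $\varphi_X^t$ and $\varphi_Y^t$, and put
$$\Phi(p,q,z):=\varphi_X^q\circ\varphi_Y^p(0,0,z).$$
If $\ell$ is small in terms of $n$ and $\Lambda$, all the trajectories involved stay in $U$. Gronwall's inequality for the first and second variational equations then bounds $\|\Phi\|_{C^2}$.

The field $Y$ is tangent to $\{x_2=0\}$ and $Yx_1=1$. So $(p,z)\mapsto\Phi(p,0,z)$ is an open embedding into $\{x_2=0\}$. Since $Xx_2\geq1/2$, each trajectory of $X$ in $U$ meets this hyperplane at most once, and does so transversally. Thus $\Phi$ is an open embedding, and we use $(p,q,z)$ as coordinates on its image.

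In these coordinates $p=x_1$ and $X_p=\partial_q$. Hence $\{p,q\}=1$ and $\{p,z_i\}=0$. As $X_p$ preserves $\Pi$, all brackets of the coordinates are independent of $q$. Along $\{q=0\}$ we have $dq=dx_2/\Pi_{12}$, and so $X_q=-Y=-\partial_p$ there. Thus $\{q,z_i\}$ vanishes for $q=0$, and therefore everywhere. It follows that $X_q=-\partial_p$ everywhere, so $\{z_i,z_j\}$ is also independent of $p$. We conclude that $\Pi=\partial_p\wedge\partial_q+\Pi'(z)$, where $\Pi'$ is a Poisson structure.

At the points $(0,0,z)$ we have $\partial_p=Y$, $\partial_q=X$ and $\partial_{z_i}=\partial_{x_{i+2}}$. So in the original coordinates
$$\Pi'(z)=(\Pi-Y\wedge X)(0,0,z),$$
which gives the bound on $\|\Pi'\|_{C^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
We will use the following scaling rule. Let $\alpha,\beta>0$, and let $\hat\iota$ be a Darboux ball for the Poisson structure $\hat\Pi(z)=\beta^{-2}\Pi(x_0+\alpha z)$. Then
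\begin{equation} \label{eq:scaling}
\iota(\zeta):=x_0+\alpha\,\hat\iota(\beta\zeta/\alpha)
\end{equation}
is a Darboux ball for $\Pi$, because $D\iota=\beta D\hat\iota$. The radius gets multiplied by $\alpha/\beta$, and the second derivative by $\beta^2/\alpha$. Taking $x_0=0$, $\alpha=\rho$ and $\beta=\sqrt\Lambda$ reduces the theorem to the case $\rho=\Lambda=1$.

We argue by induction on $n$. If $\Pi(0)=0$, the origin is a Darboux ball with $m=0$. This covers $n\leq1$. Suppose that $\Pi(0)\neq0$. Lemma \ref{lem:pick} with $k=2$ gives $x_0$ and $s\in(0,1]$ such that the Poisson structure
$$\hat\Pi(z)=s^{-2}\Pi(x_0+sz/2)$$
on $B^n(1)$ has $|\hat\Pi(0)|=1$ and has $C^2$ norm bounded in terms of $n$. After an orthogonal change of coordinates we have $\hat\Pi_{12}(0)=1$.

Apply Lemma \ref{lem:split} to $\hat\Pi$, and then the induction hypothesis to the resulting structure $\Pi'$ on $B^{n-2}(\ell)$. We obtain a Darboux ball $\iota'$ for $\Pi'$. Its radius $R'$ and the bounds on its first two derivatives depend only on $n$. The restriction $\hat\iota$ of $\Phi\circ(\id\times\iota')$ to the ball of radius $\min(\ell,R')$ is a Darboux ball for $\hat\Pi$, and its first two derivatives are bounded in terms of $n$.

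Finally, apply \eqref{eq:scaling} with $\alpha=s/2$ and $\beta=s$. The radius gets multiplied by $1/2$, however small $s$ is. The first and second derivatives get multiplied by $s\leq1$ and $2s\leq2$. This gives the required ball.
\end{proof}

\section{Proof of Theorem \ref{thm:rigidity}} \label{sec:rigidity}

Let $\Ham(M,\Pi)$ be the group of time-one maps of Hamiltonians $H\in C_c^\infty([0,1]\times M)$. The Hofer norm $\|\varphi\|_{Hof}$ of an element $\varphi$ is the infimum of
$$\int_0^1\big(\sup H_t-\inf H_t\big)\,dt$$
over all $H$ that generate it. Lalonde and McDuff \cite[Theorem 1.1]{LM} proved the following for every symplectic manifold of dimension $2m>0$. If $Q$ is a symplectically embedded closed $2m$-ball of radius $R$, and $\varphi$ is a compactly supported Hamiltonian diffeomorphism with $\varphi(Q)\cap Q=\emptyset$, then
\begin{equation} \label{eq:energy-capacity}
\|\varphi\|_{Hof}\geq\tfrac12\pi R^2.
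\end{equation}

As observed in \cite{JM}, this remains true for $\varphi\in\Ham(M,\Pi)$ when $Q$ lies in a $2m$-dimensional leaf $L$. To see this, let $H$ generate $\varphi$, and fix $x_*\in M$. Choose $\chi\in C_c^\infty(L,[0,1])$ equal to $1$ near the compact subset of $L$ swept out by $Q$. The Hamiltonian $\chi\cdot(H_t|_L-H_t(x_*))$ still displaces $Q$, and its oscillation is at most that of $H_t$.

\begin{proof}[Proof of Corollary \ref{cor:energy}]
The radius of a displaced ball is at most the diameter of its component of $M$. So it suffices to treat $\rho\leq\rho_0$, where $\rho_0\leq1$ is less than the injectivity radius. In normal coordinates of radius $\rho_0$, the $C^2$ norm of $\Pi$ is bounded independently of the center. By Theorem \ref{thm:balls}, the displaced ball contains a Darboux ball whose radius is a fixed multiple of $\rho$. It has $m>0$, since Hamiltonian flows fix the zeros of $\Pi$. Now apply \eqref{eq:energy-capacity}.
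\end{proof}

We will need a Darboux ball on which a given function is almost constant. A round ball of radius $w$ would have capacity of order $w^2$. The next lemma achieves order $w$.

\begin{lemma} \label{lem:slab}
Let $m\geq1$ and $0<w\leq1$. Let $u$ be a smooth function on $B^{2m}(1)$ with $|Du|\leq1$ and $|D^2u|\leq1$. Then there is a symplectic embedding $B^{2m}(\sqrt w/20)\to B^{2m}(1)$ on whose image $|u-u(0)|\leq w$.
\end{lemma}

\begin{proof}
Put $\mu:=|Du(0)|\leq1$. If $\mu\leq\sqrt w$, the inclusion works by Taylor's formula. Suppose that $\mu>\sqrt w$. Use coordinates $(p,q,z)\in\R^2\times\R^{2m-2}$, in which $\omega=dp\wedge dq+\omega'$. After a unitary change of coordinates, $du(0)=\mu\,dp$. Then $h:=(u-u(0))/\mu$ satisfies $|dh-dp|\leq1/2$ on $B^{2m}(\mu/2)$. In particular, on this ball
$$|X_h|\leq3/2,\qquad X_hq=\partial_ph\geq1/2.$$

Let $|s|,|t|,|z|<\mu/20$. Since $|h(0,0,z)|<\mu/40$, the equation $h(P,0,z)=s$ has a unique solution $P=P(s,z)$ with $|P|<3\mu/20$, and this solution is smooth. Define
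$$\Theta(s,t,z):=\varphi_h^t\big(P(s,z),0,z\big).$$
These trajectories stay in $B^{2m}(\mu/2)$, and $q$ increases strictly along them. So $\Theta$ is injective. Moreover $h\circ\Theta=s$.

From $i_{X_h}\omega=-dh$ we get $i_{\partial_t}\Theta^*\omega=-ds$. Thus the closed form $\Theta^*\omega-ds\wedge dt$ annihilates $\partial_t$, and it is determined by its restriction to $\{t=0\}$. This restriction is $\omega'$, because $q\circ\Theta=0$ there. Hence $\Theta$ is a symplectic embedding.

The linear symplectic map $(s,t,z)\mapsto(\sqrt w\,s/\mu,\ \mu t/\sqrt w,\ z)$ sends $B^{2m}(\sqrt w/20)$ into the part of the domain of $\Theta$ where $|s|<w/\mu$. On that part $|u\circ\Theta-u(0)|=\mu|s|<w$.
\end{proof}

Both Theorem \ref{thm:rigidity} and Theorem \ref{thm:rate} will be deduced from the following proposition. It assumes no bound on the derivatives of $G$.

\begin{proposition} \label{prop:compare}
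For every $n$ and $\Lambda\geq1$ there is $C_*\geq1$ with the following property. Let $B\cong B^n(\rho)$ be a coordinate ball in an $n$-dimensional Poisson manifold $(M,\Pi)$, and let $u,v\in C^\infty(B)$. Assume that
\begin{equation} \label{eq:bounds}
|\Pi|,\quad\rho^2|D^2\Pi|,\quad|Du|,\quad\rho|D^2u|,\quad|Dv|\ \leq\ \Lambda\qquad\text{on }B.
\end{equation}
Let $\eps,T\in(0,\rho/C_*]$, and let $G\in C_c^\infty(M)$ satisfy $|G-v|\leq\eps$ on $B$. Then there are $a,b\in B$ such that $\varphi_v^t(a)$ is defined and lies in $B$ for $t\in[0,T]$, and
$$\varphi_v^T(a)=\varphi_G^T(b),\qquad|u(a)-u(b)|\leq C_*\eps.$$
\end{proposition}

\begin{proof}
The constants $c_1,C_1,C_2$ below depend only on $n$ and $\Lambda$, and $C_*$ is taken large in terms of them and of $\Lambda$. Theorem \ref{thm:balls} gives a Darboux ball $\iota:B^{2m}(R)\to B^n(\rho/4)$ with $R=c_1\rho$, $|D\iota|\leq C_1$ and $\rho|D^2\iota|\leq C_1$. If $m=0$, both flows fix $\iota(0)$, and we take $a=b=\iota(0)$.

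Suppose that $m>0$. For a suitable $C_2$, the first two derivatives of $\zeta\mapsto u(\iota(R\zeta))/(C_2\rho)$ are bounded by $1$ on $B^{2m}(1)$. Apply Lemma \ref{lem:slab} to this function with
$$w:=(80/c_1)^2\,\eps/\rho,$$
which is at most $1$ when $C_*$ is large. We get a Darboux ball in $B^n(\rho/4)$ of radius $R\sqrt w/20=4\sqrt{\eps\rho}$. On it, the oscillation of $u$ is at most $2C_2\rho w\leq C_*\eps$. Let $Q$ be the image of the closed concentric ball of radius $2\sqrt{\eps\rho}$. By \eqref{eq:energy-capacity}, displacing $Q$ requires Hofer norm at least $2\pi\eps\rho$.

Choose $\chi\in C_c^\infty(B,[0,1])$ equal to $1$ on $B^n(\rho/2)$, and put $H:=G+\chi\cdot(v-G)\in C_c^\infty(M)$. Then $|G-H|\leq\eps$ on $M$, and $H=v$ on $B^n(\rho/2)$. Since $|X_v|\leq\Lambda^2$ and $T\leq\rho/C_*$, the trajectories of $X_v$ starting in $Q$ stay in $B^n(\rho/2)$ up to time $T$. So they are also trajectories of $X_H$.

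The isotopy $\theta_t:=\varphi_H^{-t}\circ\varphi_G^t$ is generated by $(G-H)\circ\varphi_H^t$. Hence
$$\|\theta_T\|_{Hof}\leq2\eps T<2\pi\eps\rho,$$
and $\theta_T$ does not displace $Q$. Take $b\in Q$ such that $a:=\theta_T(b)\in Q$.
\end{proof}

The trajectory of $b$ may leave $B$. The following observation keeps it in a fixed compact set.

\begin{remark} \label{rmk:confine}
Let $K\subseteq M$ be compact, $b\in\Int K$ and $G\in C_c^\infty(M)$. Let $\Psi:M\to\R^d$ be a smooth map such that
$$T\,\|d\Psi(X_G)\|_K<\dist\big(\Psi(b),\Psi(\partial K)\big).$$
Then $\varphi_G^t(b)\in K$ for all $t\in[0,T]$. Indeed, until the trajectory first meets $\partial K$, its image under $\Psi$ has speed at most $\|d\Psi(X_G)\|_K$. So it cannot meet $\partial K$ by time $T$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Put $Z:=\psi^{-1}(\psi(x))$. In a locally compact Hausdorff space, a compact connected component is contained in a compact open subset. So $x$ lies in a compact set $Z_0\subseteq Z$ such that $Z\setminus Z_0$ is closed. Let $K$ be a compact neighborhood of $Z_0$ in $M$ that is disjoint from $Z\setminus Z_0$. Then $\partial K\cap Z=\emptyset$. Regarding $N$ as a submanifold of $\R^d$, we have
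\begin{equation} \label{eq:gap}
\dist\big(\psi(x),\psi(\partial K)\big)>0.
\end{equation}

Put $F_k:=f\circ\psi_k$, and choose $G_k\in C_c^\infty(M)$ equal to $g\circ\psi_k$ near $K$. Fix a chart centered at $x$, and let $u$ and $v$ be the first order Taylor polynomials of $f\circ\psi$ and $g\circ\psi$ at $x$. Choose $\rho_k>0$ tending to $0$ so slowly that
$$\|F_k-f\circ\psi\|_K+\|G_k-g\circ\psi\|_K=o(\rho_k).$$
From now on $k$ is large, so that $B_k:=B^n(\rho_k)\subseteq\Int K$. By the differentiability assumption, there are positive numbers $\eps_k=o(\rho_k)$ such that $|F_k-u|\leq\eps_k$ and $|G_k-v|\leq\eps_k$ on $B_k$.

The bounds \eqref{eq:bounds} hold for $\Pi_k$, $u$, $v$ on $B_k$, with $\Lambda$ independent of $k$. Apply Proposition \ref{prop:compare} to $(M,\Pi_k)$ with $T_k:=\rho_k/C_*$. In the rest of the proof, Hamiltonian vector fields and flows are those of $\Pi_k$. We obtain $a_k,b_k,z_k\in B_k$ with
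$$z_k=\varphi_v^{T_k}(a_k)=\varphi_{G_k}^{T_k}(b_k),\qquad|u(a_k)-u(b_k)|\leq C_*\eps_k.$$
The trajectory of $a_k$ stays in $B_k$, and $\Pi_k\ccon\Pi$. Therefore
\begin{equation} \label{eq:first}
\frac{u(z_k)-u(a_k)}{T_k}=\frac1{T_k}\int_0^{T_k}\{v,u\}_{\Pi_k}\big(\varphi_v^t(a_k)\big)\,dt\longrightarrow\{g\circ\psi,f\circ\psi\}_\Pi(x).
\end{equation}

Now consider $\gamma_k(t):=\varphi_{G_k}^t(b_k)$ for $t\in[0,T_k]$. By \eqref{eq:asymptotic}, applied to $g$ and the coordinates $y_i$, the norms $\|d\psi_k(X_{G_k})\|_K$ are bounded. Also $T_k\to0$, $\psi_k(b_k)\to\psi(x)$, and $\psi_k\to\psi$ uniformly on $K$. So \eqref{eq:gap} and Remark \ref{rmk:confine} show that $\gamma_k$ stays in $K$ for large $k$. The curves $\psi_k\circ\gamma_k$ then have length $O(T_k)$, so they converge uniformly to the point $\psi(x)$. Hence so do the curves $\psi\circ\gamma_k$. Using \eqref{eq:asymptotic} on $K$ once more, we get
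\begin{equation} \label{eq:second}
\frac{F_k(z_k)-F_k(b_k)}{T_k}=\frac1{T_k}\int_0^{T_k}\{G_k,F_k\}_{\Pi_k}\big(\gamma_k(t)\big)\,dt\longrightarrow\{g,f\}_\sigma(\psi(x)).
\end{equation}
The left-hand sides of \eqref{eq:first} and \eqref{eq:second} differ by at most $(C_*+2)\eps_k/T_k$, which tends to $0$. So the two limits are equal.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}} \label{sec:rate}

Extend $\sigma$ to a smooth matrix-valued function on $\R^d$. We view matrices as bilinear forms, so that $\sigma(y)(\xi,\cdot)\in\R^d$ for $\xi\in\R^d$. Let $\psi$ satisfy \eqref{eq:psi}, let $\wt\psi$ be any smooth map, and put
$$\eps:=\|\psi-\wt\psi\|_K,\qquad\wt\delta:=\|E(\wt\psi)\|_K.$$
We may assume that $\eps>0$, since otherwise the two defects agree on $A$. In this section $C$ denotes constants that may change from line to line. They, and the other constants below, depend only on $(M,\Pi)$, $(N,\sigma)$, the choices fixed above, and $A,K,r,\Lambda$.

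By compactness and \eqref{eq:psi}, there are $\rho_0\in(0,1]$ and $C_0\geq1$ such that every normal coordinate ball $U\cong B^n(\rho_0)$ centered at a point of $A$ has the following properties:
\begin{itemize}
\item $U\subseteq\Int K$ and $\dist(\psi(U),\psi(\partial K))\geq1/(2\Lambda)$;
\item in these coordinates, $\|\Pi\|_{C^2}$, $\|\psi\|_{C^2}$ and $\|E(\psi)\|_{C^{r-1}}$ are at most $C_0$.
\end{itemize}
Proposition \ref{prop:compare} gives the following estimate at a single scale.

\begin{corollary} \label{cor:scale}
Let $B$ be a Euclidean ball of radius $\rho$ contained in such a chart $U$, and let $\xi,\eta\in\R^d$ be unit vectors. Put
$$\delta:=\|E(\psi)\|_B,\qquad\kappa:=\delta-\inf_BE(\psi)(\xi,\eta)\geq0.$$
Then $\delta\leq\wt\delta+C\,(\kappa+\delta\rho^2+\eps/\rho)$.
\end{corollary}

\begin{proof}
The functions $u:=\eta\cdot\psi$ and $v:=\xi\cdot\psi$ satisfy \eqref{eq:bounds} on $B$ with $C_0$ in place of $\Lambda$. Let $C_*$ be the corresponding constant, and put
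$$S:=C_0+\max_{|y|\leq\Lambda+1}|\sigma(y)|,\qquad\tau:=\min\Big(\frac1{C_*},\frac1{4\Lambda(S+2)}\Big),\qquad T:=\tau\rho.$$
The claim is clear if $\wt\delta\geq\delta$. It is also clear if $\eps>\tau\rho$, because $\delta\leq C_0$. So assume that $\wt\delta<\delta$ and $\eps\leq\tau\rho\leq1$.

Choose $G\in C_c^\infty(M)$ equal to $\xi\cdot\wt\psi$ near $K$, and take $a,b\in B$ from Proposition \ref{prop:compare}. Put $V(y):=\sigma(y)(\xi,\cdot)$. By the definition of the defect, on $K$ we have
\begin{equation} \label{eq:ode}
d\psi(X_v)=V\circ\psi+E(\psi)(\xi,\cdot),\qquad d\wt\psi(X_G)=V\circ\wt\psi+E(\wt\psi)(\xi,\cdot).
\end{equation}
In particular $\|d\wt\psi(X_G)\|_K\leq S$. By the choice of $\tau$,
$$TS<\frac1{2\Lambda}-2\eps\leq\dist\big(\wt\psi(b),\wt\psi(\partial K)\big).$$
So $\varphi_G^t(b)\in K$ for $t\in[0,T]$, by Remark \ref{rmk:confine}.

For $t\in[0,T]$ define
\begin{align*}
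\alpha(t)&:=\psi(\varphi_v^t(a)),&e(t)&:=E(\psi)(\varphi_v^t(a))(\xi,\cdot),\\
\wt\alpha(t)&:=\wt\psi(\varphi_G^t(b)),&\wt e(t)&:=E(\wt\psi)(\varphi_G^t(b))(\xi,\cdot),
\end{align*}
and put $\gamma:=\alpha-\wt\alpha$. The curves $\alpha$ and $\wt\alpha$ lie in the ball $\{|y|\leq\Lambda+1\}$, on which $V$ is Lipschitz. So \eqref{eq:ode} and the properties of $a$ and $b$ give
\begin{equation} \label{eq:gamma}
|\dot\gamma-(e-\wt e)|\leq C|\gamma|,\qquad|\gamma(T)|\leq\eps,\qquad|\eta\cdot\gamma(0)|\leq|u(a)-u(b)|+\eps\leq C\eps.
\end{equation}

Since $|e|\leq\delta$ and $|\wt e|\leq\wt\delta$, the integrals
$$I:=\int_0^T(\delta-\eta\cdot\wt e)\,dt,\qquad J:=\int_0^T(\delta-\eta\cdot e)\,dt$$
satisfy $I\geq T(\delta-\wt\delta)$ and $0\leq J\leq T\kappa$. Every vector $\zeta$ with $|\zeta|\leq\delta$ satisfies $|\zeta-\delta\eta|^2\leq2\delta(\delta-\eta\cdot\zeta)$. Applying this to $e$ and $\wt e$, and using the Cauchy-Schwarz inequality, we get
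$$\int_0^T|e-\wt e|\,dt\leq\sqrt{2\delta T}\,\big(\sqrt I+\sqrt J\big).$$
Gronwall's inequality, applied to \eqref{eq:gamma} backwards from time $T\leq1$, now yields
$$\max|\gamma|\leq C\eps+C\sqrt{\delta T}\,\big(\sqrt I+\sqrt J\big).$$
Using \eqref{eq:gamma} again, we find
\begin{align*}
I-J=\int_0^T\eta\cdot(e-\wt e)\,dt&\leq|\eta\cdot\gamma(T)|+|\eta\cdot\gamma(0)|+CT\max|\gamma|\\
&\leq C\eps+C\sqrt{\delta T^3}\,\big(\sqrt I+\sqrt J\big)\\
&\leq C\eps+C\delta T^3+\tfrac12(I+J).
\end{align*}
Hence $T(\delta-\wt\delta)\leq I\leq3T\kappa+C\delta T^3+C\eps$. Dividing by $T=\tau\rho$ proves the claim.
\end{proof}

It remains to choose the ball $B$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $k:=r-1$. Let $x\in A$ be a point with $E(\psi)(x)\neq0$, and work in the chart $U$ centered at $x$. Apply Lemma \ref{lem:pick} to $h(z):=E(\psi)(\rho_0z)/C_0$. We obtain a point $x_1=\rho_0x_0$ and $s\in(0,1]$ such that
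$$\delta_1:=|E(\psi)(x_1)|=C_0s^k\geq|E(\psi)(x)|.$$
For $\mu\in(0,1]$, let $B\subseteq U$ be the ball with center $x_1$ and radius $\rho:=\mu\rho_0s/2$. The $C^1$ bound in Lemma \ref{lem:pick} gives
$$|E(\psi)-E(\psi)(x_1)|\leq C\mu\delta_1\qquad\text{on }B.$$
Choose unit vectors $\xi,\eta$ with $E(\psi)(x_1)(\xi,\eta)=\delta_1$. In the notation of Corollary \ref{cor:scale} we then have
$$\delta_1\leq\delta\leq C\delta_1,\qquad\kappa\leq C\mu\delta,\qquad\mu\delta^{1/k}/C\leq\rho\leq\mu.$$
So the corollary gives a constant $C'$, independent of $\mu$, such that
$$\delta\leq\wt\delta+C'\big(\mu\delta+\eps\mu^{-1}\delta^{-1/k}\big).$$
Fix $\mu$ so small that $1-2C'\mu\geq1/\lambda$. If $\eps\leq\mu^2\delta^{1+1/k}$, then $\delta\leq\wt\delta+2C'\mu\delta$, and so $\delta\leq\lambda\wt\delta$. Otherwise $\delta\leq(\eps/\mu^2)^{k/(k+1)}$. Since $k/(k+1)=1-1/r$, in both cases
$$|E(\psi)(x)|\leq\delta\leq\lambda\wt\delta+\mu^{-2}\eps^{1-1/r}.$$
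This is \eqref{eq:rate}.

For the last assertion, let $M$ be closed, $A=K=M$ and $r\in\{2,3\}$. Choose $x\in M$ and unit vectors $\xi,\eta$ such that
$$E(\psi)(x)(\xi,\eta)=\delta:=\|E(\psi)\|_M.$$
Put $\rho:=\eps^{1/r}$. If $\rho>\rho_0$, then $\delta\leq C_0\leq C\eps^{1-1/r}$. Otherwise let $B$ be the ball of radius $\rho$ about $x$. For $r=2$, the $C^1$ bound on $E(\psi)$ gives $\kappa\leq C\rho$. For $r=3$, the function $E(\psi)(\xi,\eta)$ has bounded second derivative and attains its maximum at $x$, so $\kappa\leq C\rho^2$. In both cases Corollary \ref{cor:scale} gives
$$\delta\leq\wt\delta+C\big(\rho^{r-1}+\eps/\rho\big)=\wt\delta+2C\eps^{1-1/r},$$
which is \eqref{eq:rate} with $\lambda=1$.
\end{proof}

\end{document}
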